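\documentclass{amsart}
\usepackage{latexsym, amssymb, amsmath}

\newtheorem{conj}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}

\title[Properly immersed biharmonic submanifolds]
{A short proof that properly immersed biharmonic submanifolds
in Euclidean spaces are minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020~{\em Mathematics Subject Classification.}~primary 58E20,
secondary 53C43, 53A07}

\begin{document}

\begin{abstract}
Akutagawa and Maeta proved that a biharmonic submanifold of $\mathbb{E}^N$
is minimal whenever its immersion is {\it proper}.
We give a simpler proof.
On such a submanifold, the Laplacian of the squared distance from any point
${\bf a} \in \mathbb{E}^N$ is superharmonic,
and the maximum principle shows that it is at least $-8$.
Moving ${\bf a}$ along the mean curvature vector then forces this vector to vanish.
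\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let ${\bf x} : M \rightarrow \mathbb{E}^N$ be a smooth immersion of an
$n$-dimensional manifold without boundary into Euclidean $N$-space.
We give $M$ the induced metric $g$, and let $\Delta = {\rm div}\,\nabla$
act componentwise on $\mathbb{E}^N$-valued functions.
The mean curvature vector field ${\bf H}$ is normal to $M$
and satisfies Beltrami's formula
\begin{equation}\label{Beltrami}
\Delta {\bf x} = n {\bf H}.
\end{equation}
One calls $M$ {\it minimal} if ${\bf H} = 0$, and {\it biharmonic} if
\begin{equation}\label{biharmonic}
\Delta {\bf H} = 0.
\end{equation}
B.-Y.~Chen \cite{Chen} predicted that the two conditions are equivalent:

\begin{conj}
In $\mathbb{E}^N$, every biharmonic submanifold is minimal.
\end{conj}

Early results are surveyed in \cite{Chen-survey}.
Proofs are now available for
(a) curves \cite{Dimi},
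and, in recent preprints, for
(b) hypersurfaces (see \cite{FHY} and the references there) and
(c) surfaces of any codimension \cite{Wang}.

In arbitrary dimension and codimension, Akutagawa and Maeta \cite{AM}
confirmed the conjecture when $M$ is {\it properly immersed},
meaning that ${\bf x}^{-1}(K)$ is compact for each compact $K \subset \mathbb{E}^N$.
The purpose of this note is to give a simpler proof of their theorem:

\begin{thm}[\cite{AM}]\label{Main}
If $M$ is biharmonic and properly immersed in $\mathbb{E}^N$, then ${\bf H} = 0$.
\end{thm}

The proof in \cite{AM} adapts a technique of Cheng and Yau \cite{Cheng-Yau}.
It takes the normal part of (\ref{biharmonic}) and estimates the second
fundamental form to reach
\begin{equation}\label{old}
\Delta |{\bf H}|^2 \geq 2n |{\bf H}|^4 .
\end{equation}
It then combines the first and second derivative tests at a maximum of
$(\rho^2 - |{\bf x}|^2)^2 |{\bf H}|^2$.
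The Laplacian of the cut-off contributes an error term of size
$|{\bf H}|\,|{\bf x}|$, which is absorbed by solving a quadratic inequality.
The extensions in \cite{Maeta-1}, \cite{Maeta-2}, \cite{Luo} follow the same scheme,
while the integral arguments of \cite{Wheeler}, \cite{DDW}
need an additional growth assumption.

Our idea is to estimate the Laplacian of the cut-off itself, in place of $|{\bf H}|^2$.
For ${\bf a} \in \mathbb{E}^N$ and $\rho > 0$, put
$$
\varphi := \rho^2 - |{\bf x} - {\bf a}|^2, \qquad u := \Delta \varphi .
$$
The product rule shows that $u$ is subharmonic.
Since $\Delta \varphi$ is now the unknown, there is no error term to absorb:
the function $w = u - 8\rho^2/\varphi$ satisfies the {\it linear} inequality
$\Delta w \geq 8\rho^2 \varphi^{-2} w$ where $\varphi > 0$.
This gives $u \leq 8$ for every center ${\bf a}$.
But $u$ is an affine function of ${\bf a}$ with gradient $2n{\bf H}$,
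so ${\bf H} = 0$.
Neither the splitting of (\ref{biharmonic}), nor the second fundamental form,
nor the inequality (\ref{old}), nor the first derivative test is needed.

The use of extrinsic balls and of the function $\varphi$ is taken from \cite{AM}.
Comparison with a barrier that blows up on the boundary of a ball
is a classical device of Keller \cite{Keller} and Osserman \cite{Osserman},
and bounding $\Delta \varphi$ by means of the sign of $\Delta^2 \varphi$
is in the spirit of the super-polyharmonic property (cf.~\cite{Wei-Xu}).
What we have not found elsewhere is the choice of $u$
together with the variation of the center ${\bf a}$.
Our argument uses the whole of (\ref{biharmonic}), not only its normal part,
so it does not reprove the extension to biminimal submanifolds in \cite{Maeta-1}.

In Section~\ref{Pre} we compute $u$ and $\Delta u$,
and in Section~\ref{Pf} we prove Theorem~\ref{Main}.
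The references above serve only as background; the proof uses none of them.

\section{Preliminaries}\label{Pre}

Let $\{e_1, \dots, e_n\}$ be a local orthonormal frame of $(M, g)$.
For smooth maps $V, W : M \rightarrow \mathbb{E}^N$, write
$\langle dV, dW \rangle := \sum_{i} \langle dV(e_i), dW(e_i) \rangle$,
and let $\langle dV, W \rangle$ denote the vector field
$\sum_{i} \langle dV(e_i), W \rangle e_i$.
The product rule, applied to each component, gives
\begin{align}
{\rm div}\,\langle dV, W \rangle
&= \langle \Delta V, W \rangle + \langle dV, dW \rangle, \label{div} \\
\Delta \langle V, W \rangle
&= \langle \Delta V, W \rangle + 2 \langle dV, dW \rangle
+ \langle V, \Delta W \rangle. \label{prod}
\end{align}
The vectors $d{\bf x}(e_i)$ are orthonormal.
Hence $\langle d{\bf x}, d{\bf x} \rangle = n$, and for any ${\bf a} \in \mathbb{E}^N$
\begin{equation}\label{grad}
\big| \nabla |{\bf x} - {\bf a}|^2 \big|^2
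= 4 \sum_{i=1}^n \langle d{\bf x}(e_i), {\bf x} - {\bf a} \rangle^2
\leq 4 |{\bf x} - {\bf a}|^2 .
\end{equation}

Biharmonicity enters only through the following routine computation.

\begin{lemm}\label{sub}
Let $M$ be biharmonic and ${\bf a} \in \mathbb{E}^N$.
Then $u := - \Delta |{\bf x} - {\bf a}|^2$ satisfies
\begin{equation}\label{key}
u = 2n \langle {\bf a} - {\bf x}, {\bf H} \rangle - 2n,
\qquad
\Delta u = 2n^2 |{\bf H}|^2 \geq 0 .
\end{equation}
\end{lemm}

\begin{proof}
The first formula is (\ref{prod}) for $V = W = {\bf x} - {\bf a}$.
Since ${\bf H}$ is normal, $\langle d{\bf x}, {\bf H} \rangle = 0$,
so (\ref{div}) and (\ref{Beltrami}) give the standard identity
$\langle d{\bf x}, d{\bf H} \rangle = - n |{\bf H}|^2$.
By (\ref{prod}) and (\ref{biharmonic}),
$$
\Delta \langle {\bf a} - {\bf x}, {\bf H} \rangle
= - n |{\bf H}|^2 + 2n |{\bf H}|^2 = n |{\bf H}|^2 ,
$$
which yields the second formula.
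\end{proof}

\section{Proof of Main Theorem}\label{Pf}

\begin{proof}[Proof of Theorem~\ref{Main}]
Fix $x_0 \in M$, ${\bf a} \in \mathbb{E}^N$ and $\rho > |{\bf x}(x_0) - {\bf a}|$.
Let $u$ be as in Lemma~\ref{sub}, and set
$$
\varphi := \rho^2 - |{\bf x} - {\bf a}|^2, \qquad
w := u - \frac{8 \rho^2}{\varphi}
\quad {\rm on}\ \ \Omega := \{ x \in M \mid \varphi(x) > 0 \}.
$$
On $\Omega$ we have $\Delta \varphi = u$, and also $\Delta u \geq 0$ by (\ref{key})
and $|\nabla \varphi|^2 \leq 4 \rho^2$ by (\ref{grad}).
Therefore
\begin{equation}\label{linear}
\Delta w
= \Delta u + \frac{8 \rho^2}{\varphi^2}
\Big( \Delta \varphi - \frac{2 |\nabla \varphi|^2}{\varphi} \Big)
\geq \frac{8 \rho^2}{\varphi^2}\, w
\quad {\rm on}\ \ \Omega .
\end{equation}

By properness, $\{ \varphi \geq 0 \}$ is compact.
So $u$ is bounded on $\Omega$, and $w \rightarrow - \infty$ as $\varphi \searrow 0$.
Hence $w$ attains its maximum at some point $p$ of the open set $\Omega$.
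There $\Delta w \leq 0$, and (\ref{linear}) gives $w(p) \leq 0$.
In particular $w(x_0) \leq 0$, that is,
$$
u(x_0) \leq \frac{8 \rho^2}{\rho^2 - |{\bf x}(x_0) - {\bf a}|^2}.
$$
As $u$ does not depend on $\rho$, we may let $\rho \nearrow \infty$
to obtain $u(x_0) \leq 8$.

This holds for every ${\bf a} \in \mathbb{E}^N$.
For ${\bf a} = {\bf x}(x_0) + t\,{\bf H}(x_0)$, by (\ref{key}), it reads
$$
2n\,t\,|{\bf H}(x_0)|^2 - 2n \leq 8 \quad {\rm for\ all}\ \ t > 0 .
$$
Thus ${\bf H}(x_0) = 0$. Since $x_0$ was arbitrary, $M$ is minimal.
\end{proof}

\end{document}
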